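\documentclass{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\Sch{\mathcal{S}}
\newcommand\Vel{\mathcal{V}}
\newcommand\WF{\operatorname{WF}_{\mathrm{Sc}}}
\newcommand\WFp{\operatorname{WF}'_{\mathrm{Sc}}}
\newcommand\Op{\operatorname{Op}}
\newcommand\supp{\operatorname{supp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\dv{\operatorname{div}}
\newcommand\pspec{\operatorname{spec}_{pp}}
\newcommand\ep{\epsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Many-body propagation of singularities]
{A short proof of the propagation of singularities in many-body scattering with bound states}
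\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Vasy's theorem that, for a many-body Hamiltonian $H$ and a tempered distribution $u$, the set $\WF(u)\setminus\WF((H-\lambda)u)$ consists of maximally extended generalized broken bicharacteristics. The subsystems may have arbitrary bound states. We split $u$ into wave packets and show that their masses obey an approximate continuity equation, with a velocity which the Mourre estimate confines to an explicit convex set. The theorem then follows from the classical domain of dependence argument and the method of Euler polygons.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we give a new proof of the main result of Vasy's paper \cite{V3}. It concerns a many-body Hamiltonian $H=\Delta+\sum_aV_a$ on $\R^n$ whose interactions are real polyhomogeneous symbols of order $-1$. The failure of a tempered distribution $u$ to be Schwartz is located in phase space by its many-body wave front set, $\WF(u)$. The theorem says that, away from $\WF((H-\lambda)u)$, this set is made up of classical trajectories. In a collision these conserve the external momentum and the total energy, but they may exchange kinetic energy for binding energy. The precise statement is Theorem~\ref{thm:main}. We prove it in full, and the assumption of \cite{V3} that $\lambda$ is not a threshold is not needed. For its consequences concerning the resolvent and the S-matrices we refer to \cite{V3}.

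The two-body case is due to Melrose \cite{Mel}. Vasy treated three bodies in \cite{V1}, and any number of bodies without subsystem bound states in \cite{V2}. His proof of the general case, the only one known to us, is by positive commutators in a pseudo-differential algebra with operator-valued symbols. The method is surveyed in \cite{V4}, and its three-body form was recently adapted to wave-guides in \cite{EMQV}. It requires two families of escape functions, a computation of the operator-valued symbols of the commutators at every cluster, a square root construction in the algebra, and a regularization of the weights. The estimates are then turned into curves by an induction over the clusters, based on a compactness theorem for generalized broken bicharacteristics in the manner of Lebeau \cite{Leb}. None of these steps occurs below.

Our argument runs as follows. Near a collision plane $X_a$, at distance about $1/h$ from the origin, we localize $u$ by translating a fixed bump function in the variables $\zeta=(hw,\xi_a,hw\cdot\xi)$. This gives an $L^2$-valued function $\Phi(\zeta)$. It is a superposition of dilates and $X_a$-translates, so Taylor's formula suffices to show that
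\[
(H-\lambda)\Phi=ihB\cdot\partial_\zeta\Phi+\text{lower order terms},
\]
where the components of $B$ are symmetric and independent of $\zeta$. Hence the current $j=\langle B\Phi,\Phi\rangle$ is almost divergence free. By the Mourre estimate, the velocity $j/\|\Phi\|^2$ lies essentially in a fixed compact convex set. What remains is a question about a scalar density on a Euclidean space, and one integration by parts shows that from each singular point one can make a short step, with a permitted velocity, to another singular point. The steps form polygons, and we verify directly that a limit of these is a generalized broken bicharacteristic.

We quote two kinds of results, both of which are also taken as known in \cite{V3}. One is the standard Mourre theory, stated as (M) in Section~\ref{sec:notation}. The other is the elliptic theory that accompanies the definition of $\WF$ in \cite{V2}. It serves only to express $\WF$ in terms of our cutoffs, and is not used after Section~\ref{sec:wf}.

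Several of the ideas are borrowed. That one should localize in position, external momentum and a dilation variable, and take the positivity from the Mourre estimate of the subsystem, is Vasy's idea \cite{V3}; our energy estimate may be regarded as a form of his commutator estimate. Wave packets were brought into microlocal analysis by C\'ordoba and Fefferman \cite{CF}; see \cite{Fol,KI} for their use in describing and propagating wave front sets. The domain of dependence argument is the one for symmetric hyperbolic systems \cite{Fr}. The construction of curves in a closed set from polygons goes back to Nagumo \cite{Nag}, and for wave front sets to Melrose and Sj\"ostrand \cite{MS}. Broken trajectories in configuration space, like the rays used below, appear in \cite{V3,V4}, and as classical systems in \cite{FKM,KQ}.

The paper is organized as follows. Section~\ref{sec:notation} fixes the notation and states the theorem. In Section~\ref{sec:wf} we describe the wave front set by cutoffs, and in Section~\ref{sec:rays} we give a simple sufficient condition for a curve to be a generalized broken bicharacteristic. The wave packets are studied in Section~\ref{sec:packets}, and the theorem is proved in Section~\ref{sec:prop}.

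\section{Notation and statement of the result}\label{sec:notation}
Let $X=\R^n$, with unit sphere $S$. Let $\{X_a\}$ be a finite family of subspaces, the collision planes, which is stable under intersection and contains $X$ and $\{0\}$. The indices are called clusters, and $b\le a$ means $X_a\subset X_b$. We put $X^a=X_a^\perp$ and decompose vectors as $w=w_a+w^a$. With $D=-i\nabla$ and $\Delta=|D|^2$, the Hamiltonian is
\[
H=\Delta+V,\qquad V(w)=\sum_aV_a(w^a),\qquad V_a\in S^{-1}_{\mathrm{phg}}(X^a)\ \text{real},
\]
where $V_a=0$ if $X^a=\{0\}$. The subsystem Hamiltonians, and their sets of thresholds and eigenvalues, are
\[
H^a=\Delta_{X^a}+V^a,\qquad V^a=\sum_{b\le a}V_b,\qquad
\Lambda'_a=\bigcup_{b\le a}\pspec(H^b).
\]
If $X^a=\{0\}$ then $H^a=0$ and $\Lambda'_a=\{0\}$. Norms and inner products without a subscript are those of $L^2$. We use the Mourre estimate \cite{PSS,FH} in the following form; see \cite[Section~6.4]{DG}.

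\begin{itemize}
\item[(M)] The set $\Lambda'_a$ is closed. Suppose that $E\in\R$, $d\ge0$ and $(E-d,E]\cap\Lambda'_a=\emptyset$. Then for each $\ep>0$ the spectral projection $\Pi$ of $H^a$ to any sufficiently small neighborhood of $E$ satisfies
\[
\Pi\,(2\Delta_{X^a}-w^a\cdot\nabla V^a)\,\Pi\ge(2d-\ep)\Pi .
\]
\end{itemize}

The letter $x$ will denote a point of $X\setminus0$, thought of as a rescaled position $hw$. Let $X_{a(x)}$ be the smallest collision plane containing $x$. The set
\[
Y_a=\{x\ne0:\ a(x)\le a\}=\{x\neq0:\ x^b\ne0\ \text{for all}\ b\not\le a\}
\]
is an open cone. The compressed phase space $\dot T$ is the image of the map
\[
\pi(x,\xi)=(x/|x|,\ \xi_{a(x)}),\qquad (x,\xi)\in(X\setminus0)\times X,
\]
with the quotient topology. Fix $\lambda\in\R$. The characteristic set is $\dot\Sigma=\pi(\Sigma)$, where
\begin{equation}\label{eq:Sigma}
\Sigma=\bigcup_b\{(y,\xi)\in(S\cap X_b)\times X_b:\ \lambda-|\xi|^2\in\pspec(H^b)\}.
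\end{equation}
Since $X_b\subset X_c$ for $c\le b$, this union does not change if $\pspec(H^b)$ is replaced by $\Lambda'_b$. The latter set is closed and bounded below, so $\Sigma$ is compact. We write $\mathsf H=2\xi\cdot\partial_x$ for the free Hamilton vector field.

\begin{Def}\label{def:gbb}
A continuous map $\gamma$ from an interval to $\dot\Sigma$ is a \emph{generalized broken bicharacteristic} if
\[
\liminf_{t\to t_0\pm}\frac{F(\gamma(t))-F(\gamma(t_0))}{t-t_0}
\ \ge\ \inf_{\Sigma\cap\pi^{-1}(\gamma(t_0))}\mathsf H(F\circ\pi)
\]
for each $t_0$, each sign, and each real function $F$ on $\dot T$ such that $F\circ\pi$ is smooth.
\end{Def}

This is \cite[Definition~2.1]{V3}. Indeed, the functions $F\circ\pi$ are the $\pi$-invariant functions of that paper, extended to be homogeneous of degree $0$ in $x$. On these, the rescaled Hamilton vector field of the cluster $b$ acts as $\mathsf H$ does at $(S\cap X_b)\times X_b$. The wave front set is a closed subset of $\dot T$, whose definition is recalled in the next section.

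\begin{thm}[Vasy]\label{thm:main}
Let $u\in\Sch'(X)$, $\lambda\in\R$ and $f=(H-\lambda)u$. Then $\WF(u)\setminus\WF(f)$ is a union of generalized broken bicharacteristics which are maximally extended in $\dot\Sigma\setminus\WF(f)$.
\end{thm}

We keep $u$, $\lambda$ and $f$ fixed from now on.

\section{The wave front set}\label{sec:wf}
We first recall what we need from \cite[Sections~3--5]{V2}. The many-body pseudo-differential operators form a filtered algebra, in which $\Psi^{m,l}$ maps $\langle w\rangle^sH^k$ to $\langle w\rangle^{s-l}H^{k-m}$. The elements of $\Psi^{-\infty,l}$ are the left, or equivalently the right, quantizations of symbols $\langle w\rangle^{-l}e(w,\xi)$. Here $e$ is Schwartz in $\xi$, and smooth in $w$ on the radial compactification of $X$ with the boundaries of the collision planes blown up. For such an operator $A$, a point $\rho\in\dot T$ is outside $\WFp(A)$ if the symbol vanishes to infinite order at the boundary points lying over some neighborhood of $\rho$.

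An operator $A\in\Psi^{m,l}$ has a leading part at each $\rho=(y,\xi)\in\dot T$, its indicial operator $\hat A(\rho)$, which acts on functions on $X^{a(y)}$. By definition, $\rho\notin\WF(g)$ if $Ag-\sum_{i=1}^kB_ig_i\in\Sch$ for some $g_i\in\Sch'$, some $B_i\in\Psi^{-\infty,0}$ with $\rho\notin\WFp(B_i)$, and some $A\in\Psi^{0,0}$ such that $\hat A(\rho)$ is invertible in the corresponding algebra on $X^{a(y)}$. We use only the closedness of $\WF(g)$ and the following facts, the last of which is \cite[Proposition~5.5]{V2}.

\begin{itemize}
\item[(W1)] Indicial operators are multiplicative. For $A\in\Psi^{-\infty,l}$ they vanish outside $\WFp(A)$, and if they all vanish then $A\in\Psi^{-\infty,l+1}$. If $\psi\in C_c^\infty(\R)$ then $\psi(H)\in\Psi^{-\infty,0}$, with indicial operator $\psi(H^{a(y)}+|\xi|^2)$ at $(y,\xi)\in\dot T$.
\item[(W2)] If $A\in\Psi^{-\infty,0}$, and $\WFp(A)$ is compact and disjoint from $\WF(g)$, then $Ag\in\Sch$.
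\item[(W3)] Let $\psi\in C_c^\infty(\R)$, $\psi(\lambda)=1$. If $A\in\Psi^{-\infty,0}$ has the same indicial operator as $\psi(H)$ at $\rho$, and $Au\in\Sch$, then $\rho\notin\WF(u)\setminus\WF(f)$.
\end{itemize}

Fix $\psi,\psi_1\in C_c^\infty(\R)$ with $\psi=1$ near $\lambda$ and $\psi\psi_1=\psi$. Fix $R>0$ so large that $\psi_1(H^b+k)=0$ for all $b$ and all $k>R^2$. The set $\dot T_R=\pi(S\times\{|\xi|\le R\})$ is compact, and (W3) with $A=0$ gives
\begin{equation}\label{eq:bounded}
\WF(u)\setminus\WF(f)\subset\dot T_R .
\end{equation}
For a cluster $a$, put
\[
Z_a=Y_a\times X_a\times\R,\qquad J_a(x,\xi)=(x,\ \xi_a,\ x\cdot\xi).
\]
We write points of $Z_a$ as $\zeta=(x,\eta,\sigma)$. Over $S\cap Y_a$ the map $J_a$ is constant on the fibers of $\pi$, because there $X_{a(x)}$ contains both $x$ and $X_a$. For $g\in\Sch'$ let
\begin{align*}
K(g)&=\{(x,\xi):\ |\xi|\le R,\ \pi(x,\xi)\in\WF(g)\},\\
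K_a(g)&=J_a\big(K(g)\cap(Y_a\times X)\big).
\end{align*}
The first set is closed in $(X\setminus0)\times X$. Since $\xi$ is bounded on it, the second is closed in $Z_a$.

We apply our cutoffs only to functions $v=\psi(H)g$, $g\in\Sch'$. For such $v$ there is an even $N$ with $\langle w\rangle^{-N}v\in\bigcap_kH^k$. So all derivatives of $v$ are $O(\langle w\rangle^N)$, and its Fourier transform $\mathcal Fv$ is a finite sum of derivatives of integrable functions.

For $q\in C_c^\infty(Z_a)$ and $0<h\le1$, let $\Op_h(q)$ be the left quantization of the symbol $q(J_a(hw,\xi))$. Writing
\[
q(x,\eta,\sigma)=\int_{X_a\times\R}e^{i(z\cdot\eta+s\sigma)}\,\check q(x,z,s)\,dz\,ds,
\]
we have explicitly
\begin{equation}\label{eq:Op}
\Op_h(q)v(w)=\int_{X_a\times\R}\check q(hw,z,s)\,v\big((1+hs)w+z\big)\,dz\,ds .
\end{equation}
This function is supported where $hw$ lies in a compact subset of $Y_a$, and all of its derivatives are $O(h^{-N})$.

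There is also a homogeneous version. For $p\in C_c^\infty(Z_a\cap\{|x|=1\})$, let $P$ be the left quantization of $\chi(w)\,p(J_a(w/|w|,\xi))$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ for $|w|\ge1$.

\begin{lemma}\label{lem:P}
The operator $P\psi(H)$ is in $\Psi^{-\infty,0}$, and $\WFp(P\psi(H))$ is a compact subset of $\{\rho\in\dot T_R:\ J_a(\rho)\in\supp p\}$. If $p=1$ near $J_a(\rho)$, then $\rho\notin\WFp((1-P)\psi(H))$.
\end{lemma}

\begin{proof}
Let $\tilde p$ be the left symbol of $P$ and $e$ the right symbol of $\psi(H)$. Then $P\psi(H)$ has the amplitude $\tilde p(w,\xi)e(w',\xi)$. This is Schwartz in $\xi$, since each derivative of $\tilde p$ grows polynomially in $\xi$. Taylor expansion of $\tilde p$ at $w=w'$ shows that $P\psi(H)\in\Psi^{-\infty,0}$, with right symbol asymptotic to $\sum_\alpha(-D_\xi)^\alpha(e\,\partial_w^\alpha\tilde p)/\alpha!$. As $J_a$ is constant on the fibers of $\pi$, all the assertions follow once we know that $\WFp(\psi(H))\subset\dot T_R$.

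To see this, let $\rho=(y,\xi)\in\dot T$ with $|\xi|>R$. Apply the construction with the cluster $a(y)$, and with $p$ equal to $1$ near $J_{a(y)}(\rho)$ and supported in $|\eta|>R$. Then $A=P\psi(H)$ satisfies $A=A\psi_1(H)$, and the indicial operators of $\psi_1(H)$ vanish on $\WFp(A)$. By (W1), $A\in\Psi^{-\infty,l}$ implies $A\in\Psi^{-\infty,l+1}$. Thus $\WFp(A)$ is empty. Since $\rho\notin\WFp(\psi(H)-A)$, we get $\rho\notin\WFp(\psi(H))$.
\end{proof}

\begin{prop}\label{prop:test}\hfill
\begin{enumerate}
\item If $g\in\Sch'$, then $\|\Op_h(q)\psi(H)g\|=O(h^\infty)$, uniformly for $q$ in bounded subsets of $C_c^\infty(Z_a\setminus K_a(g))$.
\item If $x\in Y_a$, $(x,\xi)\in K(u)\setminus K(f)$, and $q\in C_c^\infty(Z_a)$ equals $1$ near $J_a(x,\xi)$, then $\|\Op_h(q)\psi(H)u\|$ is not $O(h^\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $r>0$ let $p_r(y,\eta,\sigma)=q(ry,\eta,r\sigma)$, $|y|=1$, and let $P_r$ be the corresponding operator. Because we use the left quantization,
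\begin{equation}\label{eq:freeze}
\Op_h(q)v(w)=P_rv(w)\qquad\text{if } h|w|=r,\ |w|\ge1 .
\end{equation}

(i) Let $v=\psi(H)g$. The set $K_a(g)$ is invariant under $(x,\eta,\sigma)\mapsto(rx,\eta,r\sigma)$. So, as $q$ and $r$ vary, the $p_r$ stay bounded in the Fr\'echet space of smooth functions supported in a certain compact subset of $(Z_a\cap\{|x|=1\})\setminus K_a(g)$. For every $p$ in this space, $Pv\in\Sch$ by Lemma~\ref{lem:P} and (W2). By the Banach--Steinhaus theorem, for each $k$ the functionals $p\mapsto\langle w\rangle^kPv(w)$, $w\in X$, are equicontinuous. Thus \eqref{eq:freeze} shows that $\Op_h(q)v$ is uniformly $O(h^\infty)$ on its support, which has volume $O(h^{-n})$.

(ii) Let $v=\psi(H)u$, and suppose that $\Op_h(q)v$ is $O(h^\infty)$ in $L^2$. Interpolation with the bounds on its derivatives gives the same in $L^\infty$. Taking $r=|x|$ and $h=r/|w|$ in \eqref{eq:freeze}, we see that $P_rv$ decreases rapidly. Its derivatives are polynomially bounded, so $P_r\psi(H)u\in\Sch$, again by interpolation. Since $p_r=1$ near $J_a(\pi(x,\xi))$, Lemma~\ref{lem:P} and (W3) give $\pi(x,\xi)\notin\WF(u)\setminus\WF(f)$, a contradiction.
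\end{proof}

\section{Rays and broken bicharacteristics}\label{sec:rays}
We shall obtain bicharacteristics from curves in configuration space which obey the two conservation laws.

\begin{Def}\label{def:ray}
A Lipschitz map $x$ from an open interval to $X\setminus0$ is a \emph{ray} if the following hold.
\begin{enumerate}
\item For each $t_0$, with $a=a(x(t_0))$, the component $x_a(t)$ is an affine function of $t$ near $t_0$. We denote its derivative by $2\xi(t_0)\in X_a$.
\item For almost every $t$, $\lambda-|\xi(t)|^2\in\Lambda'_{a(x(t))}$.
\end{enumerate}
\end{Def}

\begin{lemma}\label{lem:ray}
If $x$ is a ray, then $\gamma(t)=\pi(x(t),\xi(t))$ is a generalized broken bicharacteristic in the parameter $s=\int dt/|x(t)|$.
\end{lemma}

\begin{proof}
The function $\xi$ is bounded, since $x$ is Lipschitz. Fix $t_0$ and let $a=a(x(t_0))$. For $t$ near $t_0$ we have $x(t)\in Y_a$, that is, $X_a\subset X_{a(x(t))}$. Hence
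\begin{equation}\label{eq:cons}
\xi(t)_a=\tfrac12\dot x_a(t)=\xi(t_0).
\end{equation}
So every limit point of $(x(t),\xi(t))$ as $t\to t_0$ lies in $\pi^{-1}(\gamma(t_0))$. In particular $\gamma$ is continuous.

Suppose that $G=F\circ\pi$ is smooth. By \eqref{eq:cons}, $G(x_a(t),\xi(t))=G(x_a(t),\xi(t_0))$. Therefore, for $t$ near $t_0$,
\begin{equation}\label{eq:F}
F(\gamma(t))=G\big(x(t_0)+2(t-t_0)\xi(t_0),\ \xi(t_0)\big)+O(|x^a(t)|),
\end{equation}
with a constant that is locally uniform in $t_0$. As $|x^a(t)|\le C|t-t_0|$, the Dini derivatives of $F\circ\gamma$ are locally bounded, so $F\circ\gamma$ is locally Lipschitz. Each of the finitely many Lipschitz functions $x^b$ has derivative $0$ almost everywhere on its zero set. Hence, for almost every $t_0$, the error in \eqref{eq:F} is $o(|t-t_0|)$. Using the homogeneity of $G$, we conclude that almost everywhere
\[
\frac{d}{ds}F(\gamma)=\mathsf HG(x/|x|,\xi)\qquad\text{and}\qquad(x/|x|,\xi)\in\Sigma,
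\]
the latter by (ii) and the remark after \eqref{eq:Sigma}.

The difference quotients of $F\circ\gamma$ at $t_0$, in the parameter $s$, are thus averages of $\mathsf HG$ over points of the compact set $\Sigma$. As $t\to t_0$, these points accumulate only at $\Sigma\cap\pi^{-1}(\gamma(t_0))$. So this set is non-empty, that is, $\gamma(t_0)\in\dot\Sigma$, and the inequality of Definition~\ref{def:gbb} holds.
\end{proof}

\section{Wave packets and their current}\label{sec:packets}
Fix a cluster $a$, and let $v=\psi(H)u$, so that $(H-\lambda)v=\psi(H)f$. Let $\delta>0$, and let $U\subset X\times X_a\times\R$ be a bounded open set whose closed $\delta$-neighborhood is contained in $Z_a\setminus K_a(f)$. By a \emph{window} we mean a function $q\in C_c^\infty(\{|\zeta|<\delta\})$. The associated wave packets are
\[
\Phi(\zeta)=\Op_h\big(q(\cdot-\zeta)\big)v\in C_c^\infty(X),\qquad\zeta\in U .
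\]
Note that $\partial_\zeta^\alpha\Phi$ is the family of wave packets of another window, namely $(-\partial)^\alpha q$. The estimates of this section are uniform in $\zeta\in U$, for small $h$.

The function $m=2(\lambda-V)-w\cdot\nabla V$ is real and bounded. We define a vector of symmetric operators, and the mass and the current of the packets, by
\[
B=(2D,\,0,\,m),\qquad\mu=\|\Phi\|^2,\qquad j=\langle B\Phi,\Phi\rangle\in X\times X_a\times\R .
\]
Thus $B\cdot\partial_\zeta=2D\cdot\partial_x+m\,\partial_\sigma$, where $D$ and $m$ act in the variable $w$.

\begin{lemma}\label{lem:eq}
For every $M$ there are $L$ and $C$ such that
\[
\|(H-\lambda)\Phi-ihB\cdot\partial_\zeta\Phi\|\le Ch^2\sum_{|\alpha|\le L}\|\partial^\alpha_\zeta\Phi\|+Ch^M .
\]
\end{lemma}

\begin{proof}
Write $q_\zeta=q(\cdot-\zeta)$, and $g_{z,s}(w)=g((1+hs)w+z)$ for any function $g$. Since $\Delta(v_{z,s})=(1+hs)^2(\Delta v)_{z,s}$, we have
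\[
(H-\lambda)v_{z,s}=Wv_{z,s}+(1+hs)^2(\psi(H)f)_{z,s},
\]
where
\[
W=(1+hs)^2(\lambda-V_{z,s})-(\lambda-V).
\]
Apply $H-\lambda$ to \eqref{eq:Op}, using the identity $\Delta(\phi g)=\phi\Delta g-2iD\cdot(g\nabla\phi)-g\Delta\phi$ with $\phi=\check q_\zeta(hw,z,s)$. This gives
\begin{equation}\label{eq:exact}
\begin{split}
(H-\lambda)\Phi={}&2ihD\cdot\partial_x\Phi-h^2\Delta_x\Phi+\int\check q_\zeta(hw,z,s)\,Wv_{z,s}\,dz\,ds\\
&+\Op_h\big((1+hD_\sigma)^2q_\zeta\big)\psi(H)f .
\end{split}
\end{equation}
The last term is $O(h^\infty)$ by Proposition~\ref{prop:test}(i).

We expand $W$ in $(z,s)$, recalling that $hw$ stays in a compact subset of $Y_a$. Suppose first that $h|(z,s)|\le c$, with $c>0$ small. If $b\le a$, then $(V_b)_{z,s}=V_b((1+hs)w^b)$ does not depend on $z$, and by the symbol estimates its $k$th derivative in $s$ is $O(h^k)$. If $b\not\le a$, then $V_b$ is evaluated at a point of size comparable to $1/h$, so $\partial^\alpha_{z,s}(V_b)_{z,s}=O(h^{|\alpha|+1})$. Hence $\partial_{z,s}^\alpha W=O(h^{|\alpha|})$, and at $(z,s)=0$ we have $W=0$, $\partial_sW=hm$ and $\partial_zW=O(h^2)$. So for $L\ge2$
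\[
W=hsm+h^2\sum_{1\le|\alpha|\le L}c_\alpha(w;h)\,(z,s)^\alpha+O\big(h^{L+1}|(z,s)|^{L+1}\big),
\]
with uniformly bounded $c_\alpha$. This remains true for $h|(z,s)|\ge c$, since there $W$ and each term of its Taylor polynomial satisfy the bound stated for the remainder.

In the integral in \eqref{eq:exact}, a factor $(z,s)^\alpha$ has the effect of applying $(i\partial_\eta,i\partial_\sigma)^\alpha$ to $\Phi$. Thus $hsm$ contributes $ihm\,\partial_\sigma\Phi$, and the sum contributes terms of norm at most $Ch^2\|\partial_\zeta^\alpha\Phi\|$. As $\check q_\zeta$ is rapidly decreasing in $(z,s)$ and $v=O(\langle w\rangle^N)$, the remainder contributes $O(h^{L+1-N-n/2})$ in $L^2$. It remains to take $L$ large.
\end{proof}

We next determine the possible velocities $j/\mu$. For $\eta\in X_a$ with $|\eta|\le R$, let
\[
\kappa_a(\eta)=\min\{k\ge|\eta|^2:\ \lambda-k\in\Lambda'_a\ \text{or}\ k=R^2+1\}.
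\]
This is the least kinetic energy compatible with the external momentum $\eta$; the value $R^2+1$ is admitted only to keep the set non-empty. Since $\Lambda'_a$ is closed, $\kappa_a$ is lower semicontinuous. Directly from the definition,
\begin{equation}\label{eq:kappa}
\kappa_b(\xi_b)\ge\kappa_a(\xi_a)\ \ \text{if}\ b\le a,\qquad\quad
\kappa_a(\eta)\le|\eta|^2\ \Longrightarrow\ \lambda-|\eta|^2\in\Lambda'_a .
\end{equation}
Let $C_0$ be the largest of $\sup|m|$, $2R^2+2$ and $|\lambda|+\sup|V|+2$. Pairing $(H-\lambda)\phi$ with $\phi$ gives
\begin{equation}\label{eq:H1}
\|D\phi\|^2+\|\phi\|^2\le C_0\|\phi\|^2+\|(H-\lambda)\phi\|^2,\qquad\phi\in C_c^\infty(X).
\end{equation}
Given $\bar\eta\in X_a$ with $|\bar\eta|\le R$, and $\ep\ge0$, define the compact convex set
\[
\Vel_\ep=\{(\dot x,0,\dot\sigma):\ |\dot x_a-2\bar\eta|\le\ep,\ \ |\dot x^a|\le C_0,\ \ 2\kappa_a(\bar\eta)-\ep\le\dot\sigma\le C_0\}.
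\]

\begin{lemma}\label{lem:vel}
For every $\ep>0$ there is $\delta_0>0$ such that, if $\delta\le\delta_0$ and $|\eta-\bar\eta|<\delta$ on $U$, then for every window
\[
\dist(j,\mu\Vel_\ep)\le C\|(H-\lambda)\Phi\|^2+O(h^\infty).
\]
\end{lemma}

\begin{proof}
The set $\Vel_\ep$ is a product, so we may treat the components separately. By \eqref{eq:H1}, $|\langle2D^a\Phi,\Phi\rangle|\le C_0\mu+\|(H-\lambda)\Phi\|^2$, which takes care of $\dot x^a$.

The symbol $p(w,\xi)=q(J_a(hw,\xi)-\zeta)$ is supported in $|w|\le C/h$, $|\xi_a-\bar\eta|\le2\delta$, and $\partial_{w_a}^\alpha\partial_\xi^\beta p=O(h^{|\alpha|})$. The Fourier transform of $\Phi$ in $w_a$, at the frequency $\theta\in X_a$, is the pairing of $\mathcal Fv$ with
\[
\xi\mapsto(2\pi)^{-n}e^{iw^a\cdot\xi^a}\int e^{iw_a\cdot(\xi_a-\theta)}p(w,\xi)\,dw_a .
\]
If $|\theta-\bar\eta|\ge3\delta$, integration by parts shows that this function and each of its derivatives are uniformly $O(h^k\langle\theta\rangle^{-k})$ for all $k$. So the part of $\Phi$ with these frequencies is $O(h^\infty)$, also after applying a polynomial in $D_a$. For $\delta\le1$ it follows that
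\begin{equation}\label{eq:freq}
\|(D_a-\bar\eta)\Phi\|+\|(|D_a|^2-|\bar\eta|^2)\Phi\|\le C_R\,\delta\|\Phi\|+O(h^\infty),
\end{equation}
where $C_R$ depends only on $R$. This takes care of $\dot x_a$ if $2C_R\delta_0<\ep$.

For $\dot\sigma$, the bound $\langle m\Phi,\Phi\rangle\le C_0\mu$ is clear. Put $\kappa=\kappa_a(\bar\eta)$, $E=\lambda-|\bar\eta|^2$, and
\begin{align*}
m^a&=2(\lambda-V^a)-w^a\cdot\nabla V^a\\
&=(2\Delta_{X^a}-w^a\cdot\nabla V^a)-2(H^a-E)+2|\bar\eta|^2 .
\end{align*}
By the definition of $\kappa$ we may use (M) with $d=\kappa-|\bar\eta|^2$. It gives $\Pi m^a\Pi\ge(2\kappa-\ep/4)\Pi$ for a small neighborhood of $E$. Now $m^a$ is bounded and $\|(1-\Pi)\phi\|\le C\|(H^a-E)\phi\|$, so the Cauchy--Schwarz inequality yields
\[
\langle m^a\phi,\phi\rangle\ge(2\kappa-\ep/2)\|\phi\|^2-C_\ep\|(H^a-E)\phi\|^2,\qquad\phi\in H^2(X^a).
\]
We apply this to $\Phi$ for each fixed $w_a$, and integrate over $X_a$. On the support of $\Phi$, both $m-m^a$ and $V-V^a$ are $O(h)$, and
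\[
H^a-E=(H-\lambda)-(|D_a|^2-|\bar\eta|^2)-(V-V^a).
\]
In view of \eqref{eq:freq}, if $4C_\ep C_R^2\delta_0^2\le\ep/4$ and $h$ is small, we obtain
\[
\langle m\Phi,\Phi\rangle\ge(2\kappa-\ep)\mu-4C_\ep\|(H-\lambda)\Phi\|^2-O(h^\infty).\qedhere
\]
\end{proof}

\section{Propagation of singularities}\label{sec:prop}
The two preceding lemmas combine to give a single step along the wave front set, in either direction of time.

\begin{prop}\label{prop:step}
Let $(x,\xi)\in K(u)$ and $t\in\R\setminus0$, and let $a$ be a cluster. Suppose that the closed ball $\mathcal B$ with center $x$ and radius $2C_0|t|$ lies in $Y_a$, and that $K(f)$ contains no point $(x',\xi')$ with $x'\in\mathcal B$ and $\xi'_a=\xi_a$. Then there is $(x',\xi')\in K(u)$ such that
\begin{equation}\label{eq:step}
x'\in\mathcal B,\qquad\xi'_a=\xi_a,\qquad x'_a=x_a+2t\xi_a,\qquad
\frac{x'\cdot\xi'-x\cdot\xi}{t}\ge2\kappa_a(\xi_a).
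\end{equation}
\end{prop}

\begin{proof}
Let $\zeta_0=J_a(x,\xi)$, define $\Vel_\ep$ using $\bar\eta=\xi_a$, and put
\[
\Gamma_\ep=\bigcup_{0\le s\le1}(\zeta_0+st\Vel_\ep).
\]
On $\Vel_0$ we have $|\dot x|\le2R+C_0\le2C_0$. So the hypotheses give $\Gamma_0\subset Z_a\setminus K_a(f)$, and it suffices to prove that $\zeta_0+t\Vel_0$ meets $K_a(u)$.

Suppose it does not. By compactness we can choose $\ep>0$, and then $\delta\le\delta_0$, so that the closed $2\delta$-neighborhood of $\Gamma_\ep$ lies in $Z_a\setminus K_a(f)$, and that of $\zeta_0+t\Vel_\ep$ misses $K_a(u)$. Let $U$ be the open $\delta$-neighborhood of $\Gamma_\ep$. Both lemmas of Section~\ref{sec:packets} apply to it. We claim that for all $\ell\in\R$:
\begin{equation}\label{eq:ind}
\text{for every window,}\quad\|\Phi(\zeta)\|_{H^1}=O(h^\ell)\quad\text{locally uniformly in}\ \zeta\in U .
\end{equation}
With $\zeta=\zeta_0$ and a window equal to $1$ near $0$, this contradicts Proposition~\ref{prop:test}(ii).

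By \eqref{eq:Op}, the claim holds for $\ell=-N-n/2$. We assume it for some $\ell$ and prove it for $\ell+\frac12$. The assumption applies to each $\partial_\zeta^\alpha\Phi$, so Lemma~\ref{lem:eq} gives, in $L^2$,
\[
(H-\lambda)\Phi=ihB\cdot\partial_\zeta\Phi+O(h^{\ell+2})=O(h^{\ell+1}).
\]
Pair the first equality with $\Phi$ and take imaginary parts; insert the second into Lemma~\ref{lem:vel}. Since $\dv_\zeta j=2\operatorname{Re}\langle B\cdot\partial_\zeta\Phi,\Phi\rangle$, we find that, locally uniformly in $U$,
\begin{equation}\label{eq:cont}
\dv_\zeta j=O(h^{2\ell+1}),\qquad\dist(j,\mu\Vel_\ep)=O(h^{2\ell+2}).
\end{equation}

For $0<\delta'<\delta$ consider the Lipschitz function
\[
\omega(s,\zeta)=\max\{0,\ \delta'-\dist(\zeta,\ \zeta_0+st\Vel_\ep)\},\qquad0\le s\le1,
\]
which has compact support in $[0,1]\times U$. If $\nu\in\Vel_\ep$ and $s'>0$, then $s\Vel_\ep+s'\nu\subset(s+s')\Vel_\ep$ by convexity, so $\omega(s+s',\zeta+s't\nu)\ge\omega(s,\zeta)$. Hence, wherever $\omega$ is differentiable, $\partial_s\omega+t\nu\cdot\partial_\zeta\omega\ge0$ for all $\nu\in\Vel_\ep$. Since $|\partial_\zeta\omega|\le1$, this implies
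\[
\mu\,\partial_s\omega+t\,j\cdot\partial_\zeta\omega\ge-|t|\dist(j,\mu\Vel_\ep).
\]
Integrate over $[s_0,1]\times U$, and integrate by parts in $\zeta$. By \eqref{eq:cont},
\[
\int\omega(s_0,\zeta)\,\mu\,d\zeta\le\int\omega(1,\zeta)\,\mu\,d\zeta+O(h^{2\ell+1}).
\]
The integral on the right is $O(h^\infty)$, by Proposition~\ref{prop:test}(i) and the choice of $\delta$.

At any given point of $U$, $\omega(s_0,\cdot)$ is positive for suitable $s_0$ and $\delta'$. So $\Phi$ is $O(h^{\ell+1/2})$ in $L^2_{\mathrm{loc}}(U;L^2(X))$. This holds for every window, hence for all $\partial_\zeta^\alpha\Phi$, and Sobolev's inequality in $\zeta$ makes the bound locally uniform. Finally, \eqref{eq:H1} improves the norm from $L^2$ to $H^1$. This proves \eqref{eq:ind} for $\ell+\frac12$.
\end{proof}

We now join such steps into polygons, always using a collision plane which is very close to the current position.

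\begin{thm*}[Theorem~\ref{thm:main}]
The set $\Omega=\WF(u)\setminus\WF(f)$ is a union of generalized broken bicharacteristics which are maximally extended in $\dot\Sigma\setminus\WF(f)$.
\end{thm*}

\begin{proof}
Let $(\bar x,\bar\xi)\in\Omega$ and $c=a(\bar x)$, so that $\bar\xi\in X_c$. By \eqref{eq:bounded}, $(\bar x,\bar\xi)\in K(u)$. For small $T>0$, the closed ball $\mathcal B_0$ with center $\bar x$ and radius $2C_0T$ lies in $Y_c$, and
\begin{equation}\label{eq:nof}
x\in\mathcal B_0,\ \xi_c=\bar\xi\quad\Longrightarrow\quad(x,\xi)\notin K(f).
\end{equation}
Indeed, otherwise a limit of points violating \eqref{eq:nof} as $T\to0$ would show that $(\bar x,\bar\xi)\in\WF(f)$.

\emph{The polygons.} For each integer $k\ge1$, the open sets
\[
O_{b,k}=\{x\in Y_b:\ |x^b|<1/k\},\qquad b\le c,
\]
cover $\mathcal B_0$, because $x\in O_{a(x),k}$. By Lebesgue's covering lemma there is an integer $n_k\ge k$ such that every closed ball of radius $2C_0T/n_k$ with center in $\mathcal B_0$ lies in one of them.

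Starting from $(\bar x,\bar\xi)$ at time $0$, we apply Proposition~\ref{prop:step} $n_k$ times with $t=T/n_k$, and likewise $n_k$ times with $t=-T/n_k$. In each step we use a cluster $b\le c$ for which the ball $\mathcal B$ lies in $O_{b,k}$. All these balls lie in $\mathcal B_0$, and each step preserves $\xi_b$, hence the equality $\xi_c=\bar\xi$. So \eqref{eq:nof} supplies the hypothesis on $K(f)$ each time. We obtain vertices
\[
(x^{(k)}(t),\xi^{(k)}(t))\in K(u),\qquad t\in(T/n_k)\mathbb Z\cap[-T,T].
\]
Interpolated linearly, the maps $x^{(k)}$ have Lipschitz constant at most $2C_0$. We pass to a subsequence converging uniformly to a Lipschitz map $x:[-T,T]\to\mathcal B_0$, and show that $x$ is a ray on $(-T,T)$.

\emph{Momentum.} Fix $t_0\in(-T,T)$, let $a=a(x(t_0))$, and choose an open interval $I\ni t_0$ in $(-T,T)$ with $x(\overline I)\subset Y_a$. If $b\not\le a$, then $|x^b|$ has a positive lower bound on $I$. So for large $k$, every step whose time interval meets $I$ uses a cluster $b\le a$. By \eqref{eq:step} and \eqref{eq:kappa}, at all the vertices of these steps $\xi^{(k)}_a$ has the same value $\eta_k$, and for any two of their times $t\ne t'$
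\begin{equation}\label{eq:poly}
\frac{x^{(k)}_a(t')-x^{(k)}_a(t)}{t'-t}=2\eta_k,\qquad
\frac{(x^{(k)}\cdot\xi^{(k)})(t')-(x^{(k)}\cdot\xi^{(k)})(t)}{t'-t}\ge2\kappa_a(\eta_k).
\end{equation}
The first relation shows that $\eta_k$ converges and that $x_a$ is affine on $I$. This is condition (i) of Definition~\ref{def:ray}, with $\xi(t_0)=\lim\eta_k$. In particular $\xi(0)=\bar\xi$.

Consider the vertices whose times are nearest to $t_0$. As $k\to\infty$, each of their limit points lies in $K(u)$, and has the form $(x(t_0),\xi')$ with $\xi'_a=\xi(t_0)$ and $\xi'_c=\bar\xi$. Together with \eqref{eq:nof}, this shows that
\begin{equation}\label{eq:inOmega}
\pi(x(t_0),\xi(t_0))\in\Omega .
\end{equation}
It also shows that $x^{(k)}\cdot\xi^{(k)}$, evaluated at these vertices, tends to $x(t_0)\cdot\xi(t_0)$.

\emph{Energy.} Suppose that $I$ contains a time $t_1\ne t_0$ with $a(x(t_1))=a$. Then $\xi(t_1)=\xi(t_0)$ and $x(t_1)=x(t_0)+2(t_1-t_0)\xi(t_0)$. Apply the second relation of \eqref{eq:poly} to the vertices nearest to $t_0$ and $t_1$, and let $k\to\infty$. Since $\kappa_a$ is lower semicontinuous,
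\[
2|\xi(t_0)|^2=\frac{x(t_1)\cdot\xi(t_1)-x(t_0)\cdot\xi(t_0)}{t_1-t_0}\ge2\kappa_a(\xi(t_0)).
\]
By \eqref{eq:kappa}, $\lambda-|\xi(t_0)|^2\in\Lambda'_a$. This conclusion can therefore fail only at isolated points of the finitely many sets $\{t:\ a(x(t))=a\}$, and there are only countably many such points. So condition (ii) holds, and $x$ is a ray.

\emph{Maximal extension.} By Lemma~\ref{lem:ray} and \eqref{eq:inOmega}, through each point of $\Omega$ there is a generalized broken bicharacteristic in $\Omega$, defined on an open interval. By Zorn's lemma it has an extension $\gamma$ which is maximal among generalized broken bicharacteristics in $\Omega$. Definition~\ref{def:gbb} treats the two sides of each time separately, so such curves can be concatenated; hence the domain of $\gamma$ is open. If $\gamma$ had a proper extension in $\dot\Sigma\setminus\WF(f)$, this would be defined at an endpoint of the domain of $\gamma$. Its value there would lie in the closed set $\WF(u)$, and so in $\Omega$, contrary to the maximality of $\gamma$.
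\end{proof}

\end{document}
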